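\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\tO}{\tilde O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\polylog}{polylog}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{infTheorem}{Informal Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}

\title{Asking Only Once: Better Trade-offs for\\ Differentially Private Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

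\begin{document}
\maketitle

\begin{abstract}
In several privacy models, a clustering algorithm sees the data only through noisy sums that it must choose in advance. Dupr\'e la Tour, Henzinger and Saulpic (ICML 2024) turned any such summation mechanism into an algorithm for Euclidean $(k,z)$-clustering. Its additive error is a large power of $k$, and for $z\neq 2$ its approximation ratio is $2^z$ times the non-private one. We give a polynomial-time reduction that removes the factor $2^z$ for every $z$. With other parameters, the same algorithm is an $O(\gamma^{-z/2})$-approximation whose additive error grows only as $k^{1+\gamma}\sqrt d$. Both results apply to the one-round local and shuffle models, and to continual observation with insertions and deletions. We also prove that the second trade-off is optimal for one-round pure local privacy, and that in this model the exponent of $k$ must tend to infinity as the ratio tends to $1$.
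\end{abstract}

\section{Introduction}
Much of the data that one would like to cluster describes people, and differential privacy \cite{DMNS06} is the accepted way to limit what an analysis reveals about any one of them. When a trusted curator holds a static database, private clustering is well understood. One can nearly match the non-private approximation ratio \cite{GKM20}, or get a constant ratio with a nearly optimal additive error \cite{CNX21}. These algorithms return to the data many times, each time with a question suggested by the previous answers.

Other privacy models leave little room for this. In the one-round \emph{local} and \emph{shuffle} models, each user speaks once. Under \emph{continual observation}, the database keeps changing, so a question tailored to its past may say nothing about its present. What all these models do support is the summation of a vector-valued function that is fixed beforehand.

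Dupr\'e la Tour, Henzinger and Saulpic \cite{DHS24} proved that summation is enough for clustering, and so treated all these models at once. Their reduction falls short of the centralized results in two ways. Except for $k$-means, it loses a constant factor in the approximation. Moreover, its additive error is far from linear in $k$, even if any constant ratio is acceptable. This leads to our question:
\begin{center}
\fbox{How well can one cluster from private sums that are chosen in advance?}
\end{center}
We show that the first loss can be removed entirely. The second can be made as small as $k^\gamma$ for any $\gamma>0$, but it cannot be removed.

\subsection{Our Results}
The input is a multiset $P$ of at most $n$ points in the unit ball $B_d$ of $\R^d$. For a constant $z\ge1$, the $(k,z)$-clustering problem asks for a set $C$ of $k$ centers that minimizes
\[\cost(P,C)=\sum_{p\in P}\dist(p,C)^z .\]
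The cases $z=1$ and $z=2$ are $k$-median and $k$-means. Writing $\opt$ for the minimum, a solution has \emph{multiplicative approximation} $M$ and \emph{additive error} $A$ if it costs at most $M\cdot\opt+A$. We let $w^*$ be the ratio of any non-private polynomial-time constant-factor approximation. The failure probability is $\beta\le1/2$, and $\tO$ hides a factor $\polylog(n)\log(1/\beta)$ and constants that depend on $z$ and on the precision $\alpha$.

\begin{infTheorem}[see Theorems \ref{thm:main} and \ref{thm:subspace}]\label{inf:upper}
Suppose that unit vectors can be summed privately, with noise of order $\theta$ in each direction. From a constant number of such sums, all chosen in advance, one can compute in polynomial time a solution to $(k,z)$-clustering that has, with probability $1-\beta$, any one of the following guarantees:
\begin{enumerate}
\item multiplicative approximation $w^*(1+\alpha)$ and additive error $\tO(k^{O_\alpha(1)}\sqrt d\cdot\theta)$;
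\item multiplicative approximation $O(\gamma^{-z/2})$ and additive error $\tO(k^{1+\gamma}\sqrt d\cdot\theta)$, for any $\gamma\in(0,1]$;
\item if $z\le2$, multiplicative approximation $w^*(1+\alpha)$ and additive error $\tO((k\sqrt d+k^{O_\alpha(1)})\cdot\theta)$.
\end{enumerate}
\end{infTheorem}

Up to logarithms, $\theta$ is $\sqrt n/\eps$ in the local model, and $1/\eps$ in the shuffle and continual observation models.

For general $z$, the main theorem of \cite{DHS24} has ratio $w^*(2^z+\alpha)$ and an error polynomial in $1/\beta$. The first item removes the $2^z$ and makes the error logarithmic in $1/\beta$, with the same exponent $O(\alpha^{-2}\log(1/\alpha))$ of $k$. It thus extends the one-round $k$-means result of \cite{CGKM21} to $k$-median and all other $z$, a question that \cite{DHS24} answered in part.

The second item was known for $k$-means in the local model, but with four rounds of interaction \cite{CJN22}. Under continual observation, the recent constant-factor algorithm of \cite{CDG26} has error $k^{2.5}\sqrt d$ and does not allow deletions. The third item matches the bound known for a trusted curator at this ratio \cite{GKM20}, and its term $k\sqrt d$ is needed even there \cite{PTU24}.

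One may hope for a constant ratio with an error linear in $k$, or for a near-optimal ratio with a fixed power of $k$. Our second result shows that no reduction to non-adaptive summation gives either.

\begin{infTheorem}[see Theorem \ref{thm:lower}]
Let $M>1$ be a constant and let $n$ be a large enough polynomial in $k/\eps$. Already in dimension $O(\log k)$, a one-round $\eps$-locally private algorithm with multiplicative approximation $M$ has additive error $\Omega(k^{1+\gamma}\sqrt n/\eps)$. Here $\gamma=\Omega(M^{-2/z})$, and $\gamma=\Omega(\log(1/\alpha))$ when $M=1+\alpha$.
\end{infTheorem}

Hence, for large $M$, the best exponent of $k$ in this model is $1+\Theta(M^{-2/z})$. Table~\ref{tab:results} collects the bounds, and Appendix~\ref{app:previous} discusses earlier algorithms. We do not improve the centralized and massively parallel results of \cite{DHS24}.

\begin{table}[t]
\centering\small
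\caption{Known and new bounds. ``All'' stands for one-round local, one-round shuffle, and continual observation with deletions. Errors are to be multiplied by $\sqrt n$ in the local model. We omit $1/\eps$ and logarithms. Table~1 of \cite{DHS24} writes its errors as $k^{O_\alpha(1)}+k\sqrt d$; we quote the product form, which is what its theorems state for these models. The bound of \cite{CJN22} in the third row is quoted for constant $\beta$.}
\label{tab:results}
\vskip 0.05in
\begin{tabular}{l|c|c|c|r}
Model & $z$ & Approximation & Error & \\ \hline
All & $2$ & $w^*(1+\alpha)$ & $k^{O_\alpha(1)}\sqrt d$ & \cite{CGKM21,DHS24}\\
All & any & $w^*(2^z+\alpha)$ & $(k/\beta)^{O_\alpha(1)}\sqrt d$ & \cite{DHS24}\\
Local, four rounds & $2$ & $O(1/\gamma)$ & $k^{1+\gamma}\sqrt d$ & \cite{CJN22}\\
Continual, insertions only & any & $O(1)$ & $k^{2.5}\sqrt d$ & \cite{CDG26}\\ \hline
All & any & $w^*(1+\alpha)$ & $k^{O_\alpha(1)}\sqrt d$ & Thm.~\ref{thm:main}\\
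All & any & $O(\gamma^{-z/2})$ & $k^{1+\gamma}\sqrt d$ & Thm.~\ref{thm:main}\\
All & $\le2$ & $w^*(1+\alpha)$ & $k\sqrt d+k^{O_\alpha(1)}$ & Thm.~\ref{thm:subspace}\\ \hline
Local, one round, $\delta=0$ & any & $M$ & at least $k^{1+\Omega(M^{-2/z})}$ & Thm.~\ref{thm:lower}\\
Local, one round, $\delta=0$ & any & $1+\alpha$ & at least $k^{\Omega(\log(1/\alpha))}$ & Thm.~\ref{thm:lower}
\end{tabular}
\end{table}

\subsection{Brief Overview}
We start as in \cite{CGKM21,DHS24}. The data is projected to $O(\log k)$ dimensions, and the projected space is cut into cells at each scale. For each cell, we estimate the number of points in it and the sum of their original coordinates.

The exponent of $k$ is governed by the number of cells needed to cover a cluster. We use random balls as cells, so that $k^\gamma\polylog(n)$ cells of radius $R$ catch most points within distance about $\sqrt\gamma R$ of a center. Cells of different scales are then not nested, and there is no tree from which to read off a summary of the data. We instead use a linear program to fit one weighted set to the heavy cells of all scales. This set preserves the cost of every solution, and we give it to the non-private algorithm.

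The resulting centers must be brought back to $\R^d$. The factor $2^z$ in \cite{DHS24} comes from using the mean of each cluster for this. We use a \emph{weighted} mean, with weights given by a small quadratic program. Its optimality condition says that the weighted mean is as good as the original center for almost every point of the cluster. As this holds point by point, the value of $z$ plays no role. The program also keeps the weights spread out, and we show that the projection cannot underestimate distances to such a mean by much.

For the lower bound, we hide $k-1$ random vertices of a hypercube and give the users noisy copies of them. A small perturbation of this distribution cancels its low-degree Fourier coefficients, and the noise damps all the others by a power of $k$. A user who does not know the hidden vertices can therefore say very little about them.

\subsection{Privacy Models}
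A randomized map $\mathcal M$ is $(\eps,\delta)$-differentially private (DP) if $\Pr[\mathcal M(P)\in S]\le e^\eps\Pr[\mathcal M(P')\in S]+\delta$ for all sets $S$ and all neighboring inputs $P,P'$. We take $\eps\le1$ and $\delta\le1/2$. Public randomness is allowed, as in \cite{CGKM21}.

\paragraph{Local Model:} Each of $n$ users holds one point and sends one message to an untrusted server. The message must be $(\eps,0)$-DP as a function of the point, where any two points are neighbors.

\paragraph{Shuffle Model:} Each user sends one batch of messages, and the server receives all messages in random order. This shuffled list must be DP with respect to a change of one user's point.

\paragraph{Continual Observation Model:} The input is a fixed stream of $T\ge2$ insertions and deletions of points, with at most $n$ points present at a time. A solution is published after every update. The whole output sequence must be DP with respect to one insertion and its possible later deletion \cite{DNPR10}.

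\section{Building Blocks}\label{sec:blocks}
This section and the next do not depend on the privacy model. Omitted proofs are in the appendix.

We assume $2\le k\le n$, and let $O(\cdot)$ depend on $z$ and $w^*$. Fix an optimal solution $C^*\subset B_d$ and put $\omega=\opt^{1/z}$. A weighted set $X$ has total weight $|X|$, and for a function $f\ge0$ we write
\[[f]_X=\Big(\sum_x X(x)f(x)^z\Big)^{1/z}.\]
We use Minkowski's inequality $[f+f']_X\le[f]_X+[f']_X$ without comment.

The algorithm has two parameters, $\kappa\in(0,1/6]$ and $\lambda\ge1/m$, where $m=\lceil c_0\kappa^{-2}\ln(k/\kappa)\rceil$ and $c_0=c_0(z)$ is a large constant. Let $\Lambda\ge2$ be a large enough power of two of order $\sqrt{\log n}$. The \emph{scales} are the powers of two in $(1/(2n),\Lambda]$, and $L=O(\log n)$ is their number. Finally,
\[K=\lceil 100\,kL(1+\ln n)(1+\lambda)^m\rceil .\]

\subsection{Projecting and coming back}
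Let $\pi$ be an $m\times d$ matrix with independent $N(0,1/m)$ entries. It is standard that $\pi$ preserves the cost of a fixed solution.

\begin{lemma}\label{lem:fixed}
Fix a set $C\subset B_d$ of at most $k$ centers. With probability $0.99$, we have $\pi(P\cup C)\subset B(0,\Lambda)$ and $\cost(\pi P,\pi C)^{1/z}\in(1\pm\kappa)\cost(P,C)^{1/z}$.
\end{lemma}

Our centers will depend on $\pi$. For them we need a statement about all weighted means of $P$ at once.

\begin{lemma}\label{lem:pullback}
With probability $0.99$, there is a function $\sigma\ge0$ on $P$ with $[\sigma]_P\le\kappa\omega$ and the following property. For every probability vector $\mu$ on $P$, with mean $c=\sum_p\mu_pp$, and every $q\in P$,
\[\|q-c\|\le(1+\kappa)\|\pi q-\pi c\|+\kappa\sum_p\mu_p\|\pi p-\pi c\|+\kappa^2\omega\Big(\frac{\|\mu\|_\infty}{k}\Big)^{1/z}+\sigma(q).\]
\end{lemma}

\subsection{Random cells}
We use the grids of balls of Andoni and Indyk \cite{AI06}, placed on a dense lattice to keep the running time polynomial. Let $\mathcal L\subset\R^m$ be the lattice of Lemma~\ref{lem:lattice}. The open unit balls around its points are disjoint and cover a fraction $\upsilon\ge3^{-m}$ of the space.

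For each scale $R$, draw $\lceil\upsilon^{-1}\ln n\rceil$ independent uniform translates of $R\mathcal L$. Each point $y$ of the $j$-th translate defines a \emph{cell} $A$ of scale $R$ with \emph{center} $y_A=y$. This cell is the open ball of radius $R$ around $y$, minus the balls of the earlier translates. Cells of the same scale are disjoint.

\begin{lemma}\label{lem:cells}
Fix $\pi$. With probability $0.98$, there is for each scale $R$ a family $\mathcal G_R$ of at most $K$ cells of that scale, such that
\[\sum_R R^z\cdot\big|\{p\in P:\pi p\text{ is in no cell of }\mathcal G_R\}\big|\le O(\lambda^{-z/2})\cost(\pi P,\pi C^*)+O(\Lambda^z).\]
\end{lemma}

For a cell $A$, let $n_A$ be the number of points $p\in P$ with $\pi p\in A$, and let $\Sigma_A\in\R^d$ be their sum. The algorithm sees only estimates of these. Below, $\Pi$ is an orthogonal projection of $\R^d$; the reader may think of the identity until Section~\ref{sec:subspace}.

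\begin{property}\label{prop:accurate}
Let $\eta\ge1$. A list of cells with estimates $(\tilde n_A,\tilde\Sigma_A)$ is \emph{$(\eta,\Pi)$-accurate} if it contains every cell with $n_A>2\eta$, and every listed cell satisfies
\[\tilde n_A>\eta,\qquad|\tilde n_A-n_A|\le\eta,\qquad\|\Pi(\tilde\Sigma_A-\Sigma_A)\|\le\eta .\]
\end{property}

\section{The Fit-and-Lift Algorithm}\label{sec:algo}
Algorithm~\ref{alg:main} turns an accurate list into $k$ centers.\footnote{We ignore numerical precision, and assume that a randomized non-private algorithm has been amplified by repetition. If it does not accept weights, round those of $Q$ down to multiples of $1/|Y|$ and duplicate points. This changes the cost of any solution inside $B(0,2\Lambda)$ by $O(\Lambda^z)$, which our bounds absorb.} Throughout this section, we assume that the list is $(\eta,\Pi)$-accurate, and that the conclusions of Lemma~\ref{lem:fixed} (for $C^*$) and Lemma~\ref{lem:cells} hold.

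\begin{algorithm}[ht]
\caption{\textsc{FitAndLift}$(\text{list of cells},\eta,\Pi)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Let $h_A=\tilde n_A-\eta$. At each scale, keep the $K$ listed cells with largest $h_A$, or all of them if there are fewer. Let $Y$ be the set of centers of all kept cells.
\STATE \textbf{Fit.} Find weights $Q(y)\ge0$ and flows $F(A,y)\ge0$, for $y\in Y$ and kept cells $A$, that minimize $|Q|$ subject to the following. A cell $A$ of scale $R$ sends total flow $h_A$, and only to points within distance $2R$ of $y_A$. For each scale, a point $y$ receives at most $Q(y)$ from the cells of that scale.
\STATE Run the non-private algorithm on $Q$. Let $\hat c_1,\dots,\hat c_k\in\R^m$ be the centers, $Y_1,\dots,Y_k$ their clusters, and $N_i=Q(Y_i)$.
\FOR{$i=1,\dots,k$}
\STATE Let $R_i$ be the smallest scale whose cells send at least $(1-\kappa^z)N_i$ to $Y_i$. If there is none, or if $N_i=0$, \emph{drop} cluster $i$: set $R_i=2\Lambda$ and $\tilde c_i=0$, and go to the next $i$.
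\STATE \textbf{Lift.} Consider the pairs $(A,y)$ where $A$ is a kept cell of scale $R_i$ and $y\in Y_i$. Among the probability vectors $x$ on these pairs with $x(A,y)\le F(A,y)/(\kappa^zN_i)$, let $x_i$ minimize
\[\Big\|\sum x(A,y)\,y-\hat c_i\Big\|^2+\kappa\sum x(A,y)\,\|y-\hat c_i\|^2 .\]
\STATE Let $\tilde c_i$ be the point of $B_d$ closest to $\Pi\sum x_i(A,y)\,\tilde\Sigma_A/\tilde n_A$.
\ENDFOR
\STATE \textbf{Output:} $\tilde C=\{\tilde c_1,\dots,\tilde c_k\}$.
\end{algorithmic}
\end{algorithm}

\paragraph{Fitting.} The kept cells of scale $R$ fail to account for a mass $u_R=|P|-\sum_Ah_A\ge0$, where the sum is over those cells. We measure all errors in terms of
\[U=\Big(1+\sum_RR^zu_R\Big)^{1/z}\qquad\text{and}\qquad\mathcal E=\frac1\kappa\Big(\frac{\omega}{\sqrt\lambda}+\Lambda(KL\eta)^{1/z}\Big).\]

\begin{lemma}\label{lem:fit}
The linear program is feasible, $|Q|\le|P|$, and $U/\kappa=O(\mathcal E)$. If $f$ is $1$-Lipschitz and $0\le f\le3\Lambda$ on $B(0,2\Lambda)$, then
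\[[f]_{\pi P}\le(1+6\kappa)[f]_Q+2U/\kappa\qquad\text{and}\qquad[f]_Q\le(1+6\kappa)[f]_{\pi P}+2U/\kappa .\]
\end{lemma}

\paragraph{Lifting.} For a cluster that is not dropped, let
\[b_i=\sum x_i(A,y)\,y\qquad\text{and}\qquad s_i=\Big(\sum x_i(A,y)\,\|y-\hat c_i\|^2\Big)^{1/2}.\]
Lemma~\ref{lem:pullback} will charge about $\kappa s_i$ to each point that uses the lifted center. The next lemma says that $b_i$ is almost as good as $\hat c_i$, even with this charge.

\begin{lemma}\label{lem:lift}
Let $Q_i$ be the restriction of $Q$ to $Y_i$. If cluster $i$ is not dropped, then
\[\big[\,\|y-b_i\|+\kappa s_i\,\big]_{Q_i}\le(1+5\kappa)\cost(Q_i,\hat c_i)^{1/z}.\]
\end{lemma}

\begin{theorem}\label{thm:onecopy}
Suppose that the conclusion of Lemma~\ref{lem:pullback} also holds. Then there are $c_1,\dots,c_k\in B_d$ such that the function $g(p)=\min_i\big(\|p-c_i\|+\|\tilde c_i-\Pi c_i\|\big)$ satisfies
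\[[g]_P\le(w^*)^{1/z}(1+O(\kappa))\,\omega+O(\mathcal E).\]
In particular, if $\Pi$ is the identity, the same bound holds for $\cost(P,\tilde C)^{1/z}$.
\end{theorem}

\section{Private Clustering from Sums}\label{sec:sums}
It remains to produce accurate lists privately. This is the only place where the privacy model enters.

\begin{definition}[Summation]\label{def:sum}
A privacy model has \emph{summation with noise $\theta\ge1$} if, for every $D$ and every public map $\phi:B_d\to B_D$, some private mechanism returns $\sum_{p\in P}\phi(p)+\xi$, where $\Pr[|\ip{\xi}{u}|>t\theta]\le2e^{-t^2}$ for all unit vectors $u$ and all $t\ge0$.
\end{definition}

When we use several sums, they run in parallel with independent randomness. We use at most five, so privacy follows from basic composition after dividing $\eps$ and $\delta$ by five.

There are too many cells to give each its own coordinates, so we hash their names and search by prefixes, as in \cite{BNST20}. A \emph{copy} is an independent draw of $\pi$, the cells and the hash functions.

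\begin{lemma}\label{lem:list}
Consider $O(\log(1/\beta))$ copies. One sum of polynomial dimension yields a list for each copy, in polynomial time for fixed $\kappa$, with the following guarantees.
\begin{itemize}
\item Each copy is \emph{collision-free} with probability $0.99$. This event depends only on $P$ and on that copy.
\item Let $\Pi$ have rank $r$ and be independent of the copies and of the sum. With probability $1-\beta$, every collision-free copy with $\pi P\subset B(0,\Lambda)$ gets an $(\eta,\Pi)$-accurate list, where $\eta=\tO(\theta\sqrt{r+1})$.
\end{itemize}
The map that is summed does not depend on $\Pi$ or $\eta$.
\end{lemma}

To boost the success probability, we must choose among the solutions of several copies. In \cite{DHS24} this relies on an identity that is special to $z=2$. We instead evaluate each solution on the sets $Q$ of fresh copies.

\begin{lemma}\label{lem:select}
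Suppose we are given $O(\log(1/\beta))$ solutions in $B_d$. From one further sum, which does not depend on them, we can select a solution $C$ such that, with probability $1-\beta$, every given solution $C'$ satisfies
\[\cost(P,C)^{1/z}\le(1+O(\kappa))\cost(P,C')^{1/z}+O(\mathcal E).\]
Here $\mathcal E$ is taken with $\eta=\tO(\theta)$.
\end{lemma}

\begin{theorem}\label{thm:main}
Fix $z\ge1$ and a privacy model that has summation with noise $\theta$. From two sums chosen in advance, one can compute in polynomial time a solution to $(k,z)$-clustering that has, with probability $1-\beta$, either of the following guarantees:
\begin{enumerate}
\item for any fixed $\alpha\in(0,1/4]$, multiplicative approximation $w^*(1+\alpha)$ and additive error $\tO(k^{O(\alpha^{-2}\log(1/\alpha))}\sqrt d\,\theta)$;
\item for any $\gamma\in[0,1]$, multiplicative approximation $O((\gamma+1/\log k)^{-z/2})$ and additive error $\tO(k^{1+\gamma}\sqrt d\,\theta)$.
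\end{enumerate}
\end{theorem}

The two sums are instances of the bucketized vector summation of \cite{CGKM21,DHS24}, with each point in $\tO(1)$ buckets. The proof uses Definition~\ref{def:sum} only to bound the error in each bucket. Known mechanisms, which we recall in Appendix~\ref{app:privacy}, give the following.

\begin{corollary}\label{cor:models}
Theorem~\ref{thm:main}, and Theorem~\ref{thm:subspace} below, hold with
\begin{itemize}
\item $\theta=O(\sqrt n/\eps)$ in the one-round local model, with $\delta=0$;
\item $\theta=O(\sqrt{\log(1/\delta)}/\eps)$ in the one-round shuffle model;
\item $\theta=O(\log T\sqrt{\log(1/\delta)}/\eps)$ under continual observation, at any given time. Replacing $\beta$ by $\beta/T$ covers all times at once.
\end{itemize}
\end{corollary}

\section{Low Additive Error in High Dimension}\label{sec:subspace}
So far, each of the $KL$ kept cells contributes noise of norm $\theta\sqrt d$. If we knew a low-dimensional subspace that contains good centers, we could project most of this noise away. For $z\le2$, we find such a subspace from the covariance of the data around the centers of a rough solution $S$, at every scale. These centers are not known when the sum is chosen. We therefore sum Fourier features, which can be recentered afterwards.

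\begin{lemma}\label{lem:subspace}
Let $z\le2$ and $\zeta\in(0,1]$, and fix a set $S$ of $k$ points of $B_d$. From one sum that does not depend on $S$, we can compute in polynomial time a projection $\Pi$ of rank $O(k^2\zeta^{-4}\log^2n)$ for which the following holds with probability $1-\beta$. For every map $c:P\to B_d$ with at most $k$ values, there is a function $\chi\ge0$ with $\|p-\Pi c(p)\|\le\|p-c(p)\|+\chi(p)$ for all $p\in P$, and
\[[\chi]_P\le O(\zeta)\Big(\big[\|p-c(p)\|\big]_P+\cost(P,S)^{1/z}\Big)+\tO(k\sqrt d\,\theta/\zeta^2)^{1/z}.\]
\end{lemma}

The second item of Theorem~\ref{thm:main}, with $\gamma=0$, supplies the rough solution.

\begin{theorem}\label{thm:subspace}
For $1\le z\le2$, and with five sums in place of two, the additive error in the first item of Theorem~\ref{thm:main} can be reduced to $\tO\big((k\sqrt d+k^{O(\alpha^{-2}\log(1/\alpha))})\,\theta\big)$.
\end{theorem}

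\section{A Lower Bound for One Round}\label{sec:lower}
The next theorem allows public randomness, a different randomizer for each user, and unbounded computation.

\begin{theorem}\label{thm:lower}
Fix $z\ge1$ and $M>1$, and let
\[\gamma=\frac1{200}\ln\Big(1+\frac1{2(M^{2/z}-1)}\Big).\]
For every large enough $k$ there is $d=O(\log k)$ such that the following holds for all $n\ge k$ and $\eps\le1$. If a one-round $\eps$-locally private algorithm has multiplicative approximation $M$ and additive error $A$ with probability $2/3$ on every input of $n$ points in $B_d$, then
\[A=\Omega\big(\min\{n,\;k^{1+\gamma}\sqrt n/\eps\}\big).\]
The hidden constants depend only on $M$ and $z$.
\end{theorem}

Take $\eps=1$ and $n=\lceil k^{2+2\gamma}\rceil$. Then $\sqrt d\polylog(n)=k^{o(1)}$, so an error bound $\tO(k^a\sqrt{nd}/\eps)$ at ratio $M$ forces $a\ge1+\gamma=1+\Omega(M^{-2/z})$. For large $M$, Corollary~\ref{cor:models} attains $a=1+O(M^{-2/z})$.

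\section{Conclusion}
Sums that are chosen in advance lose nothing in the approximation ratio of $(k,z)$-clustering. They do lose a power of $k$ in the additive error, and for large constant ratios we determined this power up to a constant factor. For ratio $1+\alpha$ and unbounded computation, the exponent in the local model lies between $\Omega(\log(1/\alpha))$ and $O(\alpha^{-2}\log(1/\alpha))$, and we leave this gap open. We also do not know whether Theorem~\ref{thm:subspace} holds for $z>2$, or whether Theorem~\ref{thm:lower} has an analogue under continual observation.

\begin{thebibliography}{CGKM21}
\small
\bibitem[AI06]{AI06} A. Andoni and P. Indyk. Near-optimal hashing algorithms for approximate nearest neighbor in high dimensions. FOCS 2006.
\bibitem[BNST20]{BNST20} R. Bassily, K. Nissim, U. Stemmer, and A. Thakurta. Practical locally private heavy hitters. JMLR, 2020.
\bibitem[CDG$^+$26]{CDG26} E. Cohen, V. Doroshenko, B. Ghazi, P. Kamath, A. Knop, R. Kumar, E. Leeman, P. Manurangsi, A. Sealfon, and M. Swanberg. Online differentially private consistent clustering. arXiv:2608.27896, 2026.
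\bibitem[CGKM21]{CGKM21} A. Chang, B. Ghazi, R. Kumar, and P. Manurangsi. Locally private $k$-means in one round. ICML 2021.
\bibitem[CJN22]{CJN22} A. Chaturvedi, M. Jones, and H. L. Nguyen. Locally private $k$-means clustering with constant multiplicative approximation and near-optimal additive error. AAAI 2022.
\bibitem[CKS20]{CKS20} C. Canonne, G. Kamath, and T. Steinke. The discrete Gaussian for differential privacy. NeurIPS 2020.
\bibitem[CNX21]{CNX21} A. Chaturvedi, H. L. Nguyen, and E. Xu. Differentially private $k$-means via exponential mechanism and max cover. AAAI 2021.
\bibitem[CSS11]{CSS11} T.-H. H. Chan, E. Shi, and D. Song. Private and continual release of statistics. ACM TISSEC, 2011.
\bibitem[DF20]{DF20} Y. Dagan and V. Feldman. Interaction is necessary for distributed learning with privacy or communication constraints. STOC 2020.
\bibitem[DHS23]{DHS23} M. Dupr\'e la Tour, M. Henzinger, and D. Saulpic. Differential privacy for clustering under continual observation. arXiv:2307.03430, 2023.
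\bibitem[DHS24]{DHS24} M. Dupr\'e la Tour, M. Henzinger, and D. Saulpic. Making old things new: a unified algorithm for differentially private clustering. ICML 2024. arXiv:2406.11649.
\bibitem[DJW13]{DJW13} J. Duchi, M. Jordan, and M. Wainwright. Local privacy and statistical minimax rates. FOCS 2013.
\bibitem[DMNS06]{DMNS06} C. Dwork, F. McSherry, K. Nissim, and A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
\bibitem[DNPR10]{DNPR10} C. Dwork, M. Naor, T. Pitassi, and G. Rothblum. Differential privacy under continual observation. STOC 2010.
\bibitem[DTTZ14]{DTTZ14} C. Dwork, K. Talwar, A. Thakurta, and L. Zhang. Analyze Gauss: optimal bounds for privacy-preserving principal component analysis. STOC 2014.
\bibitem[EMZ23]{EMZ23} A. Epasto, T. Mukherjee, and P. Zhong. Differentially private clustering in data streams. arXiv:2307.07449, 2023.
\bibitem[ENU20]{ENU20} A. Edmonds, A. Nikolov, and J. Ullman. The power of factorization mechanisms in local and central differential privacy. STOC 2020.
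\bibitem[GKM20]{GKM20} B. Ghazi, R. Kumar, and P. Manurangsi. Differentially private clustering: tight approximation ratios. NeurIPS 2020.
\bibitem[IP11]{IP11} P. Indyk and E. Price. $K$-median clustering, model-based compressive sensing, and sparse recovery for earth mover distance. STOC 2011.
\bibitem[KLS21]{KLS21} P. Kairouz, Z. Liu, and T. Steinke. The distributed discrete Gaussian mechanism for federated learning with secure aggregation. ICML 2021. arXiv:2102.06387.
\bibitem[LMPV16]{LMPV16} C. Liaw, A. Mehrabian, Y. Plan, and R. Vershynin. A simple tool for bounding the deviation of random matrices on geometric sets. arXiv:1603.00897, 2016.
\bibitem[Mic04]{Mic04} D. Micciancio. Almost perfect lattices, the covering radius problem, and applications to Ajtai's connection factor. SIAM J. Comput., 2004.
\bibitem[MMR19]{MMR19} K. Makarychev, Y. Makarychev, and I. Razenshteyn. Performance of Johnson--Lindenstrauss transform for $k$-means and $k$-medians clustering. STOC 2019.
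\bibitem[MV13]{MV13} D. Micciancio and P. Voulgaris. A deterministic single exponential time algorithm for most lattice problems based on Voronoi cell computations. SIAM J. Comput., 2013.
\bibitem[NS18]{NS18} K. Nissim and U. Stemmer. Clustering algorithms for the centralized and local models. ALT 2018.
\bibitem[O'D14]{OD14} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[PTU24]{PTU24} N. Peter, E. Tsfadia, and J. Ullman. Smooth lower bounds for differentially private algorithms via padding-and-permuting fingerprinting codes. COLT 2024.
\bibitem[RR07]{RR07} A. Rahimi and B. Recht. Random features for large-scale kernel machines. NIPS 2007.
\bibitem[SCH$^+$19]{SCH19} V. Schellekens, A. Chatalic, F. Houssiau, Y.-A. de Montjoye, L. Jacques, and R. Gribonval. Differentially private compressive $k$-means. ICASSP 2019.
\bibitem[Ste20]{Ste20} U. Stemmer. Locally private $k$-means clustering. SODA 2020.
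\bibitem[SW18]{SW18} C. Sohler and D. Woodruff. Strong coresets for $k$-median and subspace approximation: goodbye dimension. FOCS 2018.
\end{thebibliography}

\appendix
\section{Extended Introduction}
\subsection{Earlier work and what we take from it}\label{app:previous}
The one-round algorithms of \cite{CGKM21,CJN22,DHS24}, and the continual algorithm of \cite{DHS23}, cluster a random projection of the data and return the noisy mean of each cluster. We keep their outline. The mean is the best center only for $z=2$, which is why \cite{DHS23,DHS24} lose a factor $2$ for $k$-median. The nets and grids in these works also cost a factor exponential in the projected dimension, that is, a large power of $k$. The error linear in $k$ in \cite{DHS24} is obtained by adaptive calls to the exponential mechanism. As noted in \cite{CDG26}, the continual algorithm of \cite{DHS24} takes time $n^{O(\log k)}$.

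Locality-sensitive hashing was brought to private clustering in \cite{NS18}. The trade-off between the ratio and the exponent of $k$ is due to \cite{CJN22}, whose protocol is interactive. The lower bound we know for the local model is the $\Omega(\sqrt n)$ of \cite{Ste20}, which does not grow with $k$.

The continual algorithms of \cite{EMZ23,CDG26} handle insertions only. They use little memory, and the latter also changes its centers rarely. Our algorithm has neither property.

Several of our tools have close relatives. Recovering a weighted set from heavy cells at all scales is the approach of \cite{IP11} for nested grids. Makarychev, Makarychev and Razenshteyn \cite{MMR19} use a robust form of Kirszbraun's theorem to show that a good center \emph{exists} in the original space. Lemmas~\ref{lem:pullback} and~\ref{lem:lift} are a constructive counterpart, in which the center is a combination of cell sums. Section~\ref{sec:subspace} combines noisy covariance matrices \cite{DTTZ14}, subspaces for $k$-median in the spirit of \cite{SW18}, and random Fourier features \cite{RR07}, which \cite{SCH19} used for private $k$-means. The lower bound uses the information bounds of \cite{DJW13}, in an operator-norm form similar to \cite{ENU20}. Moment matching was used against non-interactive protocols in \cite{DF20}.

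\subsection{Results that we use}
For $T\subset B_d$, let $W(T)=\E\sup_{x\in T}|\ip gx|$, where $g$ is a standard Gaussian vector. A finite set has $W(T)=O(\sqrt{\log(2|T|)})$.

\begin{lemma}[{\cite[Theorem 1.4]{LMPV16}}]\label{lem:deviation}
Let $T\subset B_d$, and let $\pi$ be an $m\times d$ matrix with independent $N(0,1/m)$ entries. For any $t\ge0$, with probability $1-e^{-t^2}$,
\[\sup_{x\in T}\big|\|\pi x\|-\|x\|\big|\le O\big((W(T)+t)/\sqrt m\big).\]
\end{lemma}

\begin{lemma}[\cite{Mic04,MV13}, as used in \cite{GKM20}]\label{lem:lattice}
In time $2^{O(m)}$ one can construct a lattice in $\R^m$ with packing radius $1$ and covering radius at most $3$, and find the lattice point closest to a given point. Its packing density is therefore at least $3^{-m}$.
\end{lemma}

\begin{lemma}[Bonami, see {\cite[Chapter 9]{OD14}}]\label{lem:bonami}
If $f:\{\pm1\}^d\to\R$ has degree at most $s$, then $\|f\|_4\le3^{s/2}\|f\|_2$ under the uniform measure.
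\end{lemma}

\section{Summation in Each Privacy Model}\label{app:privacy}
We prove Corollary~\ref{cor:models} by checking Definition~\ref{def:sum} for three known mechanisms.

\paragraph{Local model.} We use a variant of the randomizer of \cite{DJW13}. A user who holds $x=\phi(p)$ draws a standard Gaussian $g\in\R^D$, then a sign $b$ with mean $\frac\eps3\|x\|\operatorname{sign}\ip gx$, and sends $(g,b)$. This is $(\eps,0)$-DP because $(1+\eps/3)/(1-\eps/3)\le e^\eps$. The vector $3bg/(\eps\,\E|g_1|)$ has mean $x$. Its inner product with a unit vector $u$ has absolute value $O(|\ip gu|/\eps)$, so it is $O(1/\eps)$-subgaussian. Adding these vectors over $n$ independent users gives $\theta=O(\sqrt n/\eps)$.

\paragraph{Shuffle model.} Suppose that $n$ users hold vectors of $\mathbb Z^D$ of norm at most $G$, and that each adds a discrete Gaussian with parameter $s\ge1$ to every coordinate. By \cite{KLS21} (Theorem~1 and its proof), the total is $(\eps_0\sqrt{2\ln(1/\delta)}+\eps_0^2/2,\delta)$-DP, with $\eps_0=O(G/(s\sqrt n)+n\sqrt De^{-s^2})$.

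Take $G=n\sqrt D$ and $s=\Theta(\sqrt{nD\log(1/\delta)}/\eps)$, and let each user round $G\phi(p)$ toward zero. After division by $G$, the total rounding error has norm at most $1$. Each user clips the noise to $\pm O(s\sqrt{\log(nD/\delta)})$, which changes the joint law by at most $\delta$ in total variation. The user then sends each coordinate in unary, as a fixed number of bits tagged by the coordinate. The law of the shuffled messages depends only on the total, so they are private after rescaling $\delta$. A discrete Gaussian is symmetric and $s$-subgaussian \cite{CKS20}, and remains so after clipping. Thus $\theta=O(1+s\sqrt n/G)=O(\sqrt{\log(1/\delta)}/\eps)$.

\paragraph{Continual observation.} An update contributes $\pm\phi(p)$, and we use the binary tree mechanism \cite{DNPR10,CSS11}. The vector of the sums over all dyadic time intervals has $\ell_2$-sensitivity $O(\sqrt{\log T})$. Gaussian noise of standard deviation $O(\sqrt{\log T\log(1/\delta)}/\eps)$ per coordinate makes it private. A prefix is a union of $O(\log T)$ intervals, which gives the stated $\theta$.

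\section{Missing Proofs of Section \ref{sec:blocks}}
\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
For $p\in P$, let $D_p$ be the largest relative error that $\pi$ makes on the norms of the vectors $p-c$, for $c\in C$. Then $|\dist(\pi p,\pi C)-\dist(p,C)|\le D_p\dist(p,C)$. Lemma~\ref{lem:deviation} gives $\E D_p^z=O((\log k/m)^{z/2})\le\kappa^z/200$. By Markov's inequality, $[D_p\dist(p,C)]_P\le\kappa\cost(P,C)^{1/z}$ with probability $0.995$, which proves the claim on the cost. The norm bound holds with probability $0.995$ by Lemma~\ref{lem:deviation} for $T=P\cup C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pullback}]
For $q\in P\cup C^*$, let $a_q$ be its nearest center in $C^*$, let $v_q=q-a_q$ and let $r_q=\|v_q\|$. Thus $[r]_P=\omega$. Put $\tau=\kappa/15$. For a probability vector $\mu$ with mean $c_\mu$, define
\[\delta_\mu=\kappa\omega(\|\mu\|_\infty/k)^{1/z},\qquad\ell(q,\mu)=\sum_p\mu_p\big(\|a_p-a_q\|+r_p\big)+r_q+\delta_\mu .\]
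Since $c_\mu-q=\sum_p\mu_p(a_p-a_q+v_p)-v_q$, we have $\|c_\mu-q\|\le\ell(q,\mu)$. Let $T_q\subset B_d$ be the set of all vectors $(c_\mu-q)/\ell(q,\mu)$, with $0/0=0$. By Jensen's inequality, every $f\ge0$ satisfies
\begin{equation}\label{eq:jensen}
\sum_p\mu_pf(p)\le\|\mu\|_\infty^{1/z}\,[f]_P .
\end{equation}

\textbf{The set $T_q$ is small.} Let $g$ be a standard Gaussian vector. Let $G$ be the maximum of $|\ip gv|/\|v\|$ over the nonzero vectors $v$ among $v_q$ and the differences of two centers of $C^*$. Then $\E G=O(\sqrt{\log k})$. Choose $t=O(\sqrt{\log(k/\kappa)})$ with $\E(|g_1|-t)_+^z\le\kappa^z/k$. Let $X(p)=(|\ip g{v_p}|-tr_p)_+$ and $X^*=k^{1/z}[X]_P/(\kappa\omega)$, with $X^*=0$ if $\omega=0$. Then $\E(X^*)^z\le1$, so $\E X^*\le1$. By \eqref{eq:jensen}, $\sum_p\mu_pX(p)\le X^*\delta_\mu$. Hence, for all $\mu$,
\[|\ip g{c_\mu-q}|\le(G+t+X^*)\,\ell(q,\mu),\]
and $W(T_q)=O(\sqrt{\log(k/\kappa)})$.

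\textbf{Good and bad points.} Call $q$ \emph{good} if $\pi$ changes the norm of each vector of $T_q$ by at most $\tau$, and preserves the distance from $q$ to each center of $C^*$ within a factor $2$. By Lemma~\ref{lem:deviation}, $q$ is bad with probability at most $(\kappa/k)^{c_1}$, where $c_1$ can be made as large as we like by increasing $c_0$. Let $b(p)=r_p+\|\pi v_p\|$ if $p$ is bad, and $b(p)=0$ otherwise. By Cauchy--Schwarz, $\E\,b(p)^z=O((\kappa/k)^{c_1/2})\,r_p^z$. So with probability $0.99$, all centers of $C^*$ are good and $[b]_P\le\tau\omega/k^{1/z}$. Assume this from now on. Then \eqref{eq:jensen} gives $\sum_p\mu_pb(p)\le\delta_\mu$.

\textbf{Bounding $\ell$ in the projected space.} For all $p\in P$ and $a\in C^*$, we claim that
\[\|a_p-a\|+r_p\le6\|\pi p-\pi a\|+2b(p).\]
If $p$ is good, the left side is at most $2r_p+\|p-a\|\le3\|p-a\|\le6\|\pi p-\pi a\|$. If $p$ is bad, use $\|a_p-a\|\le2\|\pi a_p-\pi a\|\le2\|\pi p-\pi a\|+2\|\pi v_p\|$.

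Write $c=c_\mu$ and $S=\sum_p\mu_p\|\pi p-\pi c\|$, and let $q$ be good. Then $\|\pi p-\pi a_q\|\le\|\pi p-\pi c\|+\|\pi c-\pi q\|+2r_q$, and the claim gives
\[\ell(q,\mu)\le6\|\pi q-\pi c\|+6S+13r_q+3\delta_\mu .\]
Goodness also gives $\|q-c\|\le\|\pi q-\pi c\|+\tau\ell(q,\mu)$. Therefore
\[\|q-c\|\le(1+6\tau)\|\pi q-\pi c\|+6\tau S+3\tau\delta_\mu+13\tau r_q .\]
If $q$ is bad, apply this to the good point $a_q$ and use the triangle inequality in both spaces. The same bound follows, with $2b(q)$ in place of $13\tau r_q$. The function $\sigma(q)=13\tau r_q+2b(q)$ has $[\sigma]_P\le15\tau\omega=\kappa\omega$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
Let $\mathcal G_R$ consist of the cells of scale $R$ whose center is within $(1+\lambda)R$ of $\pi C^*$. In expectation, one translate has $\upsilon(1+\lambda)^m$ points in a ball of that radius. So $\E\sum_R|\mathcal G_R|\le kL(1+\ln n)(1+\lambda)^m$, and all families have size at most $K$ with probability $0.99$.

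Fix $x=\pi p$, let $a$ be its nearest point in $\pi C^*$, and let $r=\|x-a\|$. At scale $R$, the point $x$ is in no cell with probability at most $(1-\upsilon)^{\upsilon^{-1}\ln n}\le1/n$. Otherwise, the center $y$ of its cell is uniform in $B(x,R)$. Say that $x$ \emph{escapes} if $\|y-a\|>(1+\lambda)R$. This cannot happen if $r=0$.

Suppose that $0<r^2\le\lambda R^2$. Since $\|y-a\|^2\le R^2+r^2+2\ip{y-x}{x-a}$, escaping implies
\[\Big\langle\frac{y-x}R,\frac{x-a}r\Big\rangle>\frac{\lambda R}{2r}.\]
The part of the unit ball above height $t\in[0,1]$ fits in a ball of radius $\sqrt{1-t^2}$, so its relative volume is at most $e^{-mt^2/2}$. As $m\lambda\ge1$, the probability of escaping is at most $\exp(-\lambda R^2/(8r^2))$. The scales are powers of two, so
\[\sum_RR^z\Pr[x\text{ escapes at scale }R]\le\sum_{R<r/\sqrt\lambda}R^z+\sum_{R\ge r/\sqrt\lambda}R^ze^{-\lambda R^2/(8r^2)}=O\big((r/\sqrt\lambda)^z\big).\]
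The points that are in no cell contribute at most $\sum_RR^z=O(\Lambda^z)$ in expectation. Sum over $p$ and apply Markov's inequality with failure probability $0.01$.
\end{proof}

\section{Missing Proofs of Section \ref{sec:algo}}
\begin{proof}[Proof of Lemma~\ref{lem:fit}]
Set $h_A=0$ for the cells that are not listed. Property~\ref{prop:accurate} gives $n_A-2\eta\le h_A\le n_A$ for every cell. Kept cells have $n_A\ge h_A>0$, so $Y\subset B(0,2\Lambda)$.

\textbf{The bound on $U$.} The kept cells of scale $R$ have total $h_A$ at least $\sum_{A\in\mathcal G_R}h_A\ge\sum_{A\in\mathcal G_R}n_A-2K\eta$. Lemmas~\ref{lem:cells} and~\ref{lem:fixed} then give $U^z=O(\lambda^{-z/2}\omega^z+\Lambda^zK\eta)$, so $U/\kappa=O(\mathcal E)$.

\textbf{Feasibility.} If $Y$ is empty, take $Q=0$. Otherwise, move each point $\pi p$ to its nearest point $y(p)\in Y$, and let $Q$ count the arrivals. If $\pi p$ lies in a kept cell $A$ of scale $R$, then $\|y(p)-\pi p\|\le R$, so $\|y(p)-y_A\|\le2R$. Let this point add $h_A/n_A\le1$ to $F(A,y(p))$. Since the cells of one scale are disjoint, this is a feasible solution of value $|P|$.

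\textbf{Lipschitz functions.} Now let $(Q,F)$ be the optimal solution, and fix a scale $R$. For each $\pi p$ in a kept cell $A$ of that scale, match $F(A,y)/n_A$ of its mass to $y$. This is a partial matching between $\pi P$ and $Q$ that moves mass by at most $3R$. It leaves mass at most $u_R$ unmatched on each side, because $|Q|\le|P|$. Let $X,X'$ be $\pi P$ and $Q$ in either order. For $t\in[R/\kappa,2R/\kappa)$, we have $3R\le3\kappa t$, and so
\[X(\{f>t\})\le X'(\{f>(1-3\kappa)t\})+u_R .\]
These intervals cover $[1/(\kappa n),3\Lambda]$. Integrate against $zt^{z-1}\,dt$, and use $X(\{f>t\})\le n$ for the smaller $t$ that are not covered. This gives
\[[f]_X^z\le(1-3\kappa)^{-z}[f]_{X'}^z+(2/\kappa)^z\sum_RR^zu_R+n(\kappa n)^{-z}\le(1+6\kappa)^z[f]_{X'}^z+(2U/\kappa)^z .\]
Taking $z$-th roots finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
We omit the index $i$ from $b_i,s_i,\hat c_i,N_i$. The pairs carry flow at least $(1-\kappa^z)N\ge\kappa^zN$, so the quadratic program is feasible. Put $v=b-\hat c$ and
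\[\Gamma(y)=2\ip{y-b}v+\kappa\big(\|y-\hat c\|^2-s^2\big).\]
The derivative of the objective at $x_i$, in the direction of a feasible $x$, is $\sum x(A,y)\Gamma(y)$. By optimality it is nonnegative. If the pairs with $\Gamma(y)<0$ carried flow $\kappa^zN$ or more, normalizing that flow would give a feasible $x$ with negative derivative. Hence the points with $\Gamma(y)\ge0$, which we call \emph{regular}, receive flow at least $(1-2\kappa^z)N$. They therefore have at least that weight in $Q_i$.

Expand $\|y-\hat c\|^2=\|y-b\|^2+2\ip{y-b}v+\|v\|^2$. For a regular $y$, this gives
\[\|y-b\|^2+\|v\|^2+\kappa s^2\le(1+\kappa)\|y-\hat c\|^2 .\]
By Cauchy--Schwarz, $(a+\kappa s)^2\le(1+\kappa)(a^2+\kappa s^2)$ for every $a$. So a regular $y$ satisfies both
\[\|y-b\|+\kappa s\le(1+\kappa)\|y-\hat c\|\qquad\text{and}\qquad\|v\|+\kappa s\le(1+\kappa)\|y-\hat c\| .\]
The regular points have weight at least $2N/3$, so the second inequality gives
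\[N(\|v\|+\kappa s)^z\le\tfrac32(1+\kappa)^z\cost(Q_i,\hat c).\]
The other points have weight at most $2\kappa^zN$, and they satisfy $\|y-b\|+\kappa s\le\|y-\hat c\|+(\|v\|+\kappa s)$. Altogether,
\[\big[\|y-b\|+\kappa s\big]_{Q_i}\le(1+\kappa)(1+3^{1/z}\kappa)\cost(Q_i,\hat c)^{1/z}\le(1+5\kappa)\cost(Q_i,\hat c)^{1/z}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onecopy}]
Let $c_i=\sum x_i(A,y)\,\Sigma_A/n_A$, or $c_i=0$ if cluster $i$ is dropped. Put $\nu_i=\|\tilde c_i-\Pi c_i\|\le2$.

\textbf{The chosen scales are small.} If $R_i=2R$ for a scale $R$, then the flow of scale $R$ into $Y_i$ falls short of $N_i$ by at least $\kappa^zN_i$. The shortfalls of all clusters are nonnegative and add up to at most $u_R$. The clusters for which $R_i$ is the smallest scale have total weight at most $n$, and that scale is at most $1/n$. Hence
\begin{equation}\label{eq:scales}
\sum_iN_iR_i^z\le1+(2/\kappa)^z\sum_RR^zu_R\le(2U/\kappa)^z .
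\end{equation}

\textbf{The noise is small.} Since $\|\Sigma_A\|\le n_A$, a kept cell satisfies $\|\Pi(\tilde\Sigma_A/\tilde n_A-\Sigma_A/n_A)\|\le2\eta/\tilde n_A\le2\eta/h_A$. Moving to the closest point of $B_d$ does not increase the distance to $\Pi c_i\in B_d$. The constraints on $x_i$ therefore give
\[\sum_iN_i\nu_i\le\frac{2\eta}{\kappa^z}\sum_A\sum_y\frac{F(A,y)}{h_A}\le\frac{2\eta KL}{\kappa^z}.\]
As $\nu_i\le2$, it follows that
\begin{equation}\label{eq:noise}
\sum_iN_i\nu_i^z\le(2/\kappa)^zKL\eta .
\end{equation}

\textbf{Back to $\R^d$.} Suppose that cluster $i$ is not dropped. Then $c_i=\sum_p\mu_pp$, where $\mu_p=\sum_yx_i(A,y)/n_A$ if $\pi p$ lies in the kept cell $A$ of scale $R_i$, and $\mu_p=0$ if there is no such cell. We have $\mu_p\le h_A/(\kappa^zN_in_A)\le1/(\kappa^zN_i)$. The weights $x_i(A,y)/n_A$ couple each $\pi p$ with points $y$ at distance at most $3R_i$. So $\|\pi c_i-b_i\|\le3R_i$. Since the mean minimizes the sum of squared distances, the same coupling gives
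\[\sum_p\mu_p\|\pi p-\pi c_i\|\le\Big(\sum_p\mu_p\|\pi p-\hat c_i\|^2\Big)^{1/2}\le s_i+3R_i .\]
For every $i$ with $N_i>0$, let $t_i=4R_i+\kappa\omega(kN_i)^{-1/z}+\nu_i$. If $i$ is not dropped, Lemma~\ref{lem:pullback} now shows that every $q\in P$ satisfies
\[\|q-c_i\|+\nu_i\le(1+\kappa)\big(\|\pi q-b_i\|+\kappa s_i+t_i\big)+\sigma(q).\]
Define $f(y)=\min\{4,\ \min_i(\|y-b_i\|+\kappa s_i+t_i)\}$, where $i$ ranges over the clusters that are not dropped. Since $g\le4$, we get $g(q)\le(1+\kappa)f(\pi q)+\sigma(q)$. The function $f$ is $1$-Lipschitz and at most $3\Lambda$, so Lemma~\ref{lem:fit} gives
\[[g]_P\le(1+O(\kappa))[f]_Q+\kappa\omega+O(\mathcal E).\]

\textbf{The cost on $Q$.} Let $\hat C=\{\hat c_1,\dots,\hat c_k\}$. On a dropped cluster, $f\le4\le t_i$. On the other clusters we use Lemma~\ref{lem:lift}. Together with \eqref{eq:scales} and \eqref{eq:noise}, this gives
\[[f]_Q\le(1+5\kappa)\cost(Q,\hat C)^{1/z}+\Big(\sum_iN_it_i^z\Big)^{1/z}\le(1+5\kappa)\cost(Q,\hat C)^{1/z}+\kappa\omega+O(\mathcal E).\]
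Finally, $\cost(Q,\hat C)\le w^*\cost(Q,\pi C^*)$. Lemma~\ref{lem:fit}, applied to $\dist(\cdot,\pi C^*)$, and Lemma~\ref{lem:fixed} give $\cost(Q,\pi C^*)^{1/z}\le(1+O(\kappa))\omega+O(\mathcal E)$. The theorem follows.
\end{proof}

\section{Missing Proofs of Section \ref{sec:sums}}
In this appendix and the next, we rescale $\beta$ by constants without comment.

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Consider a cell of scale $R$ that meets $B(0,\Lambda)$. Its \emph{name} consists of the index of its translate, and of its center rounded to the grid $(R/\sqrt m)\mathbb Z^m$. Names have a common length of $b=O(m\log(mn))$ bits. Rounding moves the center by at most $R/2$, so one closest-point query recovers it from the name. The cell of a given point can be found in time $2^{O(m)}\log n$.

For each copy, each scale and each length $l\le b$, we make a table of $200n^2Lb$ buckets, with a pairwise independent hash function on strings of length $l$. In each table, a point $p$ adds $(1,p)\in\R^{1+d}$ to the bucket of the length-$l$ prefix of the name of its cell. It adds nothing if $\pi p$ is in no cell of that scale or lies outside $B(0,\Lambda)$. With $t$ copies, this defines a map of norm at most $\sqrt{2tLb}$, which we normalize and sum.

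The unit sphere in the range of $\Pi$ has a $1/2$-net of size $5^r$. Take a union bound over this net and over all buckets. With probability $1-\beta$, every count and every projected vector sum has error at most
\[\eta=O\big(\theta\sqrt{tLb}\cdot\sqrt{r+\log(nb/\beta)}\big)=\tO(\theta\sqrt{r+1}).\]

At a given scale, call a string \emph{relevant} if deleting its last bit leaves the empty string or a prefix of the name of a cell that received a point. Each table has at most $2n$ relevant strings. A copy is collision-free if no two relevant strings share a bucket. This fails with probability at most $Lb\cdot2n^2/(200n^2Lb)=0.01$.

To build the list at a scale, start from the empty string. Repeatedly extend each surviving string by one bit, and let an extension survive if its estimated count exceeds $\eta$. In a collision-free copy, induction on the length shows that all strings examined are relevant, and that all survivors have a positive true count. So at most $n$ strings of each length survive; if more do, we return the empty list. Every prefix of the name of a cell with $n_A>2\eta$ survives. The survivors of length $b$, with the contents of their buckets, thus form an accurate list.
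\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Take $\Theta(\log(1/\beta))$ fresh copies, apply Lemma~\ref{lem:list} with $\Pi=0$, and compute $Q$ for each copy. The \emph{score} of a solution $C$ is the median of $\cost(Q,\pi C)^{1/z}$ over the copies. We select the solution with the smallest score.

Call a copy \emph{reliable for $C$} if it is collision-free, satisfies Lemma~\ref{lem:cells}, and satisfies Lemma~\ref{lem:fixed} for both $C$ and $C^*$. This has probability $0.95$, independently over the copies. By Hoeffding's inequality and a union bound, with probability $1-\beta$ each given solution has a majority of reliable copies. Assume this, and also the accuracy event of Lemma~\ref{lem:list}.

In a reliable copy, apply Lemma~\ref{lem:fit} to $\dist(\cdot,\pi C)$, and then Lemma~\ref{lem:fixed}. Each of $\cost(Q,\pi C)^{1/z}$ and $\cost(P,C)^{1/z}$ is at most $1+O(\kappa)$ times the other, plus $O(\mathcal E)$. The median inherits both inequalities, and the lemma follows.
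\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Theta(\log(1/\beta))$ copies and let $\Pi$ be the identity, so that $\eta=\tO(\theta\sqrt d)$. Run Algorithm~\ref{alg:main} on each copy, and select one of the outputs with Lemma~\ref{lem:select}. A copy is collision-free and satisfies Lemmas~\ref{lem:fixed}, \ref{lem:pullback} and~\ref{lem:cells} with probability $0.95$. So with probability $1-\beta$, Theorem~\ref{thm:onecopy} applies to some copy, and the selected solution $C$ satisfies
\[\cost(P,C)^{1/z}\le(w^*)^{1/z}\Big(1+O\Big(\kappa+\frac1{\kappa\sqrt\lambda}\Big)\Big)\omega+O\Big(\frac\Lambda\kappa(KL\eta)^{1/z}\Big).\]
Raise this to the power $z$, using $(a+b)^z\le(1+\kappa)^{z-1}a^z+(1+1/\kappa)^{z-1}b^z$. For fixed $\kappa$, the additive error is $\tO(k(1+\lambda)^m\sqrt d\,\theta)$.

For the first item, let $\kappa$ be a small enough multiple of $\alpha$, and let $\lambda=\kappa^{-4}$. The ratio is $w^*(1+O(\kappa))$, and $(1+\lambda)^m=(k/\alpha)^{O(\alpha^{-2}\log(1/\alpha))}$.

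For the second item, let $\kappa=1/6$, so that $m=\Theta(\log k)$, and let $\lambda=(1+\gamma\ln k)/m$. Then $(1+\lambda)^m\le ek^\gamma$ and $\lambda=\Theta(\gamma+1/\log k)$. The ratio is $O(\lambda^{-z/2})$.

In both cases $2^{O(m)}$ is polynomial in $k$, and the algorithm solves linear and convex quadratic programs of polynomial size. It accesses $P$ only through the two sums.
\end{proof}

\section{Missing Proofs of Section \ref{sec:subspace}}
\begin{proof}[Proof of Lemma~\ref{lem:subspace}]
Let $\Delta$ range over the $L'=O(\log n)$ powers of two in $(1/(2n),8]$. For $a\in S$, write $x_p=(p-a)/\Delta$ and
\[M_{a,\Delta}=\sum_{p\in P}e^{-\|x_p\|^2}x_px_p^\top .\]

\textbf{Estimating the matrices.} Draw public standard Gaussians $g_1,\dots,g_D\in\R^d$, where $D=\Theta(n^2d\log(nd/\beta))$. Define the unit vector
\[\psi_\Delta(p)=D^{-1/2}\big(\cos(\ip{g_j}p/\Delta),\ \sin(\ip{g_j}p/\Delta)\big)_{j\le D}.\]
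We sum the matrices $\psi_\Delta(p)\psi_\Delta(p)^\top$, concatenated over $\Delta$ and divided by $\sqrt{L'}$. Given $a$ and $\Delta$, consider the linear map
\[H\big((y_j,y_j')_{j\le D}\big)=D^{-1/2}\sum_jg_j\big(y_j'\cos(\ip{g_j}a/\Delta)-y_j\sin(\ip{g_j}a/\Delta)\big).\]
Then $H\psi_\Delta(p)=\frac1D\sum_jg_j\sin\ip{g_j}{x_p}$. By Gaussian integration by parts, its expectation is $e^{-\|x_p\|^2/2}x_p$, a vector of norm at most $1$. The coordinates of the summands are $O(1)$-subgaussian. So with probability $1-\beta$, the vector $H\psi_\Delta(p)$ is within $1/n$ of its expectation for all $p$, $a$ and $\Delta$. With the same probability, the matrix with rows $g_j$ has norm at most $2\sqrt D$, and then $\|H\|\le2$.

Multiply the noisy sum of scale $\Delta$ by $H$ on the left and by $H^\top$ on the right, and symmetrize. Call the result $\tilde M_{a,\Delta}$. Without noise, it would be within $3$ of $M_{a,\Delta}$ in operator norm. For a unit vector $u$, the noise in $u^\top\tilde M_{a,\Delta}u$ is the inner product of $\xi$ with a vector of norm $\sqrt{L'}\,\|H^\top u\|^2\le4\sqrt{L'}$. Take a union bound over a $1/4$-net of the sphere, of size $9^d$. With probability $1-\beta$, for all $a$ and $\Delta$,
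\[\|\tilde M_{a,\Delta}-M_{a,\Delta}\|\le\nu:=\tO(\theta\sqrt d).\]

\textbf{The subspace.} Let $J=\lceil kL'\zeta^{-4}\rceil$. Let $V$ be spanned by $S$ and by the top $k+J$ eigenvectors of every $\tilde M_{a,\Delta}$, and let $\Pi$ be the projection onto $V$. Its rank is as claimed. If $V=\R^d$, there is nothing to prove.

Write $r_p=\dist(p,S)$ and $Z=\cost(P,S)$. Since $z\le2$, we have $t^2e^{-t^2}\le t^z$ for all $t\ge0$. So the restriction of $M_{a,\Delta}$ to $S^\perp$ has trace at most
\[\sum_pe^{-r_p^2/\Delta^2}\,r_p^2/\Delta^2\le Z/\Delta^z .\]
As $S^\perp$ has codimension at most $k$, interlacing shows that the $(k+J+1)$-th largest eigenvalue of $M_{a,\Delta}$ is at most $Z/(J\Delta^z)$. By Weyl's inequality, every unit vector $u\perp V$ satisfies
\begin{equation}\label{eq:quad}
u^\top M_{a,\Delta}u\le Z/(J\Delta^z)+2\nu .
\end{equation}

\textbf{Projecting the centers.} For a center $c$, write $c-\Pi c=hu_c$, where $u_c\perp V$ is a unit vector. Then
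\[\|p-\Pi c\|^2=\|p-c\|^2+2h\ip p{u_c}-h^2\le\|p-c\|^2+\ip p{u_c}^2 ,\]
so we may take $\chi(p)=|\ip p{u_{c(p)}}|$. Let $a(c)$ be the point of $S$ nearest to $c$, and let $t_p=2\|p-c(p)\|+r_p\le6$. Then $\|p-a(c(p))\|\le t_p$. Let $\Delta_p$ be the smallest $\Delta\ge t_p$, so that $\Delta_p\le2t_p+1/n$. Since $u_c\perp S$, we have $\chi(p)\le\Delta_p$.

Split $P$ into at most $kL'$ groups according to $(c(p),\Delta_p)$. In the group $(c,\Delta)$, a point with $\chi(p)>\zeta\Delta$ adds at least $\zeta^2/3$ to $u_c^\top M_{a(c),\Delta}u_c$. By \eqref{eq:quad}, the group has at most $3\zeta^{-2}(Z/(J\Delta^z)+2\nu)$ such points, and each has $\chi(p)^z\le\Delta^z$. Therefore
\[\sum_p\chi(p)^z\le\zeta^z\sum_p\Delta_p^z+\frac{3kL'}{\zeta^2}\Big(\frac ZJ+2\cdot8^z\nu\Big)\le\zeta^z\sum_p\Delta_p^z+3\zeta^zZ+O(kL'\nu/\zeta^2).\]
It remains to note that $[\Delta_p]_P\le4[\|p-c(p)\|]_P+2Z^{1/z}+1$.
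\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subspace}]
With two sums, the second item of Theorem~\ref{thm:main} for $\gamma=0$ gives a solution $S$ with
\[\cost(P,S)^{1/z}\le O(\sqrt{\log k})\,\omega+\tO(k\sqrt d\,\theta)^{1/z}.\]
Now take $\kappa$ and $\lambda$ as in the first item. With a third sum, Lemma~\ref{lem:subspace} for $\zeta=\kappa/\sqrt{\log_2k}$ gives a projection $\Pi$ of rank $k^2\polylog(n)$. With the last two sums, we run the algorithm of the first item, using this $\Pi$. As $\Pi$ is independent of these sums, Lemma~\ref{lem:list} applies with $\eta=\tO(k\theta)$. None of the five maps depends on the answer to another.

Consider a copy to which Theorem~\ref{thm:onecopy} applies, and let $c(p)$ be a center $c_i$ that attains the minimum in $g(p)$. Then $\|p-c(p)\|\le g(p)$ and $\dist(p,\tilde C)\le g(p)+\chi(p)$. Hence
\[\cost(P,\tilde C)^{1/z}\le(1+O(\kappa))[g]_P+O(\kappa)\,\omega+\tO(k\sqrt d\,\theta)^{1/z}.\]
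We conclude as in the proof of Theorem~\ref{thm:main}, where the term $KL\eta$ no longer depends on $d$.
\end{proof}

\section{Missing Proofs of Section \ref{sec:lower}}
Here $o(1)$ refers to $k\to\infty$ with $M$ and $z$ fixed. Define $\rho\in(0,1)$ by
\[M^{2/z}(1-\rho^2)=1-\rho^2/2 ,\]
so that $\gamma=\frac1{100}\ln(1/\rho)$. Let $d=\lceil256\rho^{-2}\ln k\rceil$. Densities, norms and Fourier coefficients on $\{\pm1\}^d$ refer to the uniform measure. We write $x^S=\prod_{j\in S}x_j$, and $x\odot v$ for the coordinatewise product. Let
\[D_\rho(x)=\prod_j(1+\rho x_j)=\sum_S\rho^{|S|}x^S .\]
A \emph{noisy copy} of $v$ is a point with density $D_\rho(x\odot v)$. We first show that the large Fourier coefficients of $D_\rho$ can be cancelled by a fairly small function.

\begin{lemma}\label{lem:cancel}
For large $k$, there is a function $b$ on $\{\pm1\}^d$, with mean zero and $\|b\|_\infty\le k^{1/4}$, such that $\psi=D_\rho-1-b$ satisfies $|\hat\psi(S)|\le2k^{-\gamma}$ for all $S$.
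\end{lemma}
\begin{proof}
Let $t=\frac1{100}\ln k$, so that $\rho^t=k^{-\gamma}$, and let $s=\lceil\frac17\ln k\rceil$. Let $g=\sum_{1\le|S|\le t}\rho^{|S|}x^S$. Since $\rho^2d\le257\ln k=25700\,t$,
\[\|g\|_2^2\le\sum_{j\le t}\frac{(25700\,t)^j}{j!}\le(25700\,e)^t\le k^{0.12}.\]
Let $\mathcal F$ be the span of the $x^S$ with $|S|\le s$ or $|S|\ge d-s$. Any $f\in\mathcal F$ is an orthogonal sum $f_1+x^{[d]}f_2$, where $f_1$ and $f_2$ have degree at most $s$. Lemma~\ref{lem:bonami} gives $\|f\|_4^2\le2\cdot3^s\|f\|_2^2$. H\"older's inequality $\|f\|_2^3\le\|f\|_1\|f\|_4^2$ then gives $\|f\|_2\le2\cdot3^s\|f\|_1$. Thus, for large $k$,
\[|\E[fg]|\le2\cdot3^sk^{0.06}\|f\|_1\le6k^{0.22}\|f\|_1\le k^{1/4}\|f\|_1 .\]
By the Hahn--Banach theorem, there is a function $b$ with $\|b\|_\infty\le k^{1/4}$ and $\hat b(S)=\hat g(S)$ whenever $|S|\le s$ or $|S|\ge d-s$. In particular, $b$ has mean zero.

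After averaging over permutations of the coordinates, we may assume that $\hat b(S)$ depends only on $|S|$. For $s<|S|<d-s$, Parseval's identity then gives
\[|\hat b(S)|\le k^{1/4}\binom ds^{-1/2}\le k^{1/4}(s/d)^{s/2}\le k^{1/4}(\rho/16)^s\le\rho^t .\]
So $\hat\psi(S)=0$ for $|S|\le t$, and $|\hat\psi(S)|\le2\rho^t$ for all other $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{The instance.} Let $h=k-1$ and $\tau=k^{-1/8}$. Draw $V=(v_1,\dots,v_h)$ independently and uniformly from $\{\pm1\}^d$. Call $V$ \emph{balanced} if $|\frac1h\sum_ib(x\odot v_i)|\le\tau$ for all $x$. By Hoeffding's inequality, this fails with probability at most $2^{d+1}\exp(-h\tau^2/(2\sqrt k))=o(1)$. If $V$ is not balanced, let $p_V=1$. Otherwise, let
\begin{equation}\label{eq:density}
p_V(x)=1+\frac{1-\tau}h\sum_i\psi(x\odot v_i)\ \ge\ \frac{1-\tau}h\sum_iD_\rho(x\odot v_i).
\end{equation}
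This is a density, and it is within total variation distance $\tau$ of a noisy copy of a random $v_i$.

Each user $j$ independently draws $x_j\sim p_V$, and is \emph{active} with probability
\[q=\min\{1,\ hk^\gamma/(4\eps\sqrt n)\}.\]
An active user holds $x_j/\sqrt d$, and an inactive user holds $0$. Note that $qn\ge h/4$. We will show that $A=\Omega(qn)$.

\textbf{The optimum is cheap.} Consider the $k$ centers $0$ and $\rho v_i/\sqrt d$. For a noisy copy $x$ of $v$, the quantity $\ip xv/d$ has mean $\rho$ and variance at most $1/d$. So $\|x-\rho v\|^2/d$ tends to $1-\rho^2$ in probability. Given $V$, the costs of the users are independent and lie in $[0,1]$. By Chebyshev's inequality, with probability $1-o(1)$ there are $N=(1\pm o(1))qn$ active users and
\begin{equation}\label{eq:opt}
M\cdot\opt\le MN\big((1-\rho^2)^{z/2}+o(1)\big)=N\big((1-\rho^2/2)^{z/2}+o(1)\big).
\end{equation}

\textbf{The server learns little.} Fix the public randomness and one user. Let $\nu$ be the law of the user's message $y$ when $p_V$ is replaced by $1$. Let $a_y(x)$ be the density, with respect to $\nu$, of the message on input $x/\sqrt d$. Privacy gives $a_y(x)\in[e^{-\eps},e^\eps]$, so $|a_y(x)-1|\le2\eps$. Given a balanced $V$, the message has density
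\[1+\frac{q(1-\tau)}h\sum_i\Psi_y(v_i),\qquad\text{where}\quad\Psi_y(v)=\E_x[\psi(x\odot v)a_y(x)]=\sum_{S\ne\emptyset}\hat\psi(S)\hat a_y(S)v^S .\]
Given any other $V$, it has density $1$. For uniform $v$, the variable $\Psi_y(v)$ has mean zero. By Lemma~\ref{lem:cancel} and Parseval's identity, its variance is at most $16\eps^2k^{-2\gamma}$. The $v_i$ are independent, so the $\chi^2$-divergence of the message from $\nu$, averaged over $V$, is at most $16q^2\eps^2k^{-2\gamma}/h$. This also bounds the Kullback--Leibler divergence. Given $V$ and the public randomness, the messages are independent. Therefore the output $C$ satisfies
\[I(V;C)\le16nq^2\eps^2k^{-2\gamma}/h\le h ,\]
where mutual information is measured in nats.

\textbf{The output is poor on a fresh point.} Let $G_C(x)=\max_{c\in C}\ip xc^2/(d\|c\|^2)\in[0,1]$, with $0/0=0$. Then $\dist(x/\sqrt d,C)^2\ge1-G_C(x)$. For uniform $x$ and a unit vector $u$, the variable $\ip xu$ is $1$-subgaussian, so $\E e^{\ip xu^2/4}\le\sqrt2$. Hence $\E_xe^{dG_C(x)/4}\le\sqrt2k$ for every fixed $C$.

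Let $X_i$ be a fresh noisy copy of $v_i$. Its marginal law is uniform, so the Donsker--Varadhan inequality gives
\[\tfrac d4\,\E G_C(X_i)\le I(X_i;C)+\ln(\sqrt2k).\]
By data processing and the independence of the $v_i$, we have $\sum_iI(X_i;C)\le\sum_iI(v_i;C)\le I(V;C)\le h$. Now average over $i$ and use \eqref{eq:density}. A fresh point $x'\sim p_V$ satisfies
\[\E G_C(x')\le\tfrac4d\big(1+\ln(\sqrt2k)\big)+o(1)\le\rho^2/64+o(1).\]

\textbf{The output is poor on the input.} Condition on user $j$ being active. Let $C'$ be the output when the input of this user, including its activity, is redrawn independently given $V$. Then $(C',x_j)$ has the same law as $(C,x')$ above. By privacy, the conditional expectation of $G_C(x_j)$ is at most $e^\eps$ times that of $G_{C'}(x_j)$. For large $k$, this is at most $\rho^2/20$.

By Markov's inequality, the sum of $G_C(x_j)$ over the active users is at most $qn\rho^2/10$ with probability at least $1/2$. So with probability $1/2-o(1)$, the average of $G_C$ over these users is at most $\rho^2/8$, and \eqref{eq:opt} holds as well. In that case, the inequality $(1-G)^{z/2}\ge(1-G)^z$ and Jensen's inequality give
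\[\cost(P,C)\ge N(1-\rho^2/8)^z\ge N(1-\rho^2/4)^{z/2}.\]
The algorithm meets its guarantee with probability $2/3$, so both events occur together with positive probability. Comparing with \eqref{eq:opt}, we obtain
\[A\ge N\big((1-\rho^2/4)^{z/2}-(1-\rho^2/2)^{z/2}-o(1)\big)=\Omega(qn)=\Omega\big(\min\{n,\ k^{1+\gamma}\sqrt n/\eps\}\big).\qedhere\]
\end{proof}

\end{document}
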